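\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\dist}{\mathsf d}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\apD}{\operatorname{ap}\nabla}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of the asymptotic Bressan bound for DiPerna--Lions flows}
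\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bru\`e, Colombo and Johansson that the top Lyapunov exponent bounds the asymptotic mixing rate of a time-periodic, incompressible Sobolev velocity field. The proof compares two trajectories with the linearized equation and then averages the scalar over one small ball. It needs no differentiability theory for the flow, no log-Sobolev norm and no interpolation inequality. It also gives the bound with constant one, for all mean-free data in $L^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the rate at which an incompressible flow can mix a passive scalar over long times. We fix a velocity field on the torus $\T^d=\R^d/\Z^d$ such that
\begin{equation}\label{eq:b}
b\in L^1_{\rm loc}(\R_+;W^{1,p}(\T^d;\R^d))\ \text{ for some } p\in(1,\infty],\qquad \operatorname{div}b=0,\qquad b(t+1,\cdot)=b(t,\cdot).
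\end{equation}
If $X_t$ is its regular Lagrangian flow, the solution of
\begin{equation}\tag{TE}\label{eq:TE}
\partial_t\rho+b\cdot\nabla\rho=0,\qquad \rho_0=\rin,
\end{equation}
is $\rho_t=\rin\circ X_t^{-1}$. For unbounded data we take this formula as the definition.

Bressan \cite{B03} conjectured that the mixing scale decays at most exponentially in $\int_0^t\|\nabla b\|_{L^1}\,ds$. Bou-Rabee and Cooperman \cite{BRC26} have recently disproved the conjecture in its original form. It does hold as $t\to\infty$ for each fixed field satisfying \eqref{eq:b}. This is the main result of Bru\`e, Colombo and Johansson \cite[Theorem 1.5]{BCJ25}, and our purpose is to prove it more simply.

\subsection{Lyapunov Exponents}
For a.e.\ $x$, let $W_t(x)$ be the matrix solving
\begin{equation}\label{eq:W}
\tfrac{d}{dt}W_t(x)=\nabla b(t,X_t(x))\,W_t(x),\qquad W_0(x)=\mathrm{id}.
\end{equation}
As in \cite{BCJ25}, the relevant quantity is the top Lyapunov exponent of $X_1^{-1}$,
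\begin{equation}\label{eq:lambda}
\lmax(x)=\lim_{n\to\infty}\frac1n\log\big|W_n(X_n^{-1}(x))^{-1}\big|.
\end{equation}
We check in Subsection~\ref{sub:kingman} that the limit exists a.e.\ and that
\begin{equation}\label{eq:apriori}
\lmax\ge0,\qquad \int_{\T^d}\lmax\,dx\le\int_0^1\!\!\int_{\T^d}|\nabla b|\,dx\,dt.
\end{equation}

\subsection{Bound on Mixing and Bressan's Conjecture}
We measure the mixing of a mean-free function $f$ by the norm $\|f\|_{\dot H^{-1}}^2=\sum_{k\ne0}|k|^{-2}|\hat f(k)|^2$. If $|f|=1$ a.e.\ and $\kappa\in(0,1)$, we also use the geometric mixing scale
\[
\mix_\kappa(f)=\inf\Big\{\eps>0:\ \Big|\fint_{B_r(x)}f\Big|\le\kappa\ \text{ for all }x\in\T^d,\ r>\eps\Big\}.
\]

\begin{theorem}\label{thm:mix}
Assume \eqref{eq:b}. Let $\rin\in L^2(\T^d)$ be mean-free and nonzero, and put $\lambda_*=\essinf_{\{\rin\ne0\}}\lmax$. Then
\[
\liminf_{t\to\infty}\frac1t\log\|\rho_t\|_{\dot H^{-1}}\ge-\lambda_*.
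\]
If $|\rin|=1$ a.e., then also $\liminf_{t\to\infty}\frac1t\log\mix_\kappa(\rho_t)\ge-\lambda_*$ for every $\kappa\in(0,1)$.
\end{theorem}

We have $\lambda_*\,\Leb(\{\rin\ne0\})\le\int\lmax$ and $\|\rin\|_{L^2}^2\le\|\rin\|_{L^\infty}^2\,\Leb(\{\rin\ne0\})$. Theorem~\ref{thm:mix} therefore contains \cite[Theorem 1.5]{BCJ25}, with the dimensional constant equal to one and without the hypothesis $\rin\in\BV$.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:b}, and let $\rin\in L^\infty(\T^d)$ be mean-free and nonzero. Then
\[
\liminf_{t\to\infty}\frac1t\log\|\rho_t\|_{\dot H^{-1}}\ge-\Big(\frac{\|\rin\|_{L^\infty}}{\|\rin\|_{L^2}}\Big)^2\int_{\T^d}\lmax\,dx.
\]
\end{corollary}

Together with \eqref{eq:apriori}, this is the asymptotic form of Bressan's conjecture.

\subsection{Log-Sobolev Regularity}
In \cite{BCJ25} the mixing bound is deduced from a growth estimate for
\[
\|f\|_{\dot H_{\log}}^2=\int_{\T^d}\int_{B_{1/5}(0)}\frac{|f(x+h)-f(x)|^2}{|h|^d}\,dh\,dx.
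\]
We do not need that estimate, but it follows from our argument in a few more lines.

\begin{theorem}[{\cite[Theorem 1.4]{BCJ25}}]\label{thm:reg}
Assume \eqref{eq:b}, and let $\rin\in L^\infty\cap\BV(\T^d)$. Then
\[
\limsup_{t\to\infty}\frac1t\|\rho_t\|^2_{\dot H_{\log}}\le C(d)\|\rin\|_{L^\infty}^2\int_{\T^d}\lmax\,dx.
\]
\end{theorem}

Section~\ref{sec:maps}, which is also not needed for Theorem~\ref{thm:mix}, extends these statements to singular measure-preserving maps. We do not treat the entropy results of \cite{BCJ25}, which play no role in the mixing bound.

\subsection{Connections to Previous Literature}
\begin{itemize}
\item \emph{The original proof.} The only earlier proof of the mixing bound known to us is in \cite{BCJ25}. From it we keep the plan of bounding the separation of two orbits by $e^{\ell(x)+\ell(y)}$, with $\ell$ a sum along the orbit of a high iterate, and of treating distances above a threshold trivially \cite[Proposition 6.3]{BCJ25}. The simplification is in three places.
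\begin{enumerate}
\item That proof quotes the Lusin--Lipschitz regularity of the flow \cite{CDL08,BN21}, develops a calculus of approximate differentials, and identifies the differential with $W_t$ through \cite{LBL04}. Here one Taylor inequality for $b$ and the variation of constants formula replace all of this.
\item It iterates using a scale that depends on the pair of points and on the number of steps, and separates the two points by Young's inequality. Here we iterate a single inequality for a truncated distance.
\item It then passes through $\dot H_{\log}$, using two further results of \cite{BN21} and a separate lemma for $\mix_\kappa$. Here one average over a ball handles both mixing scales.
\end{enumerate}

\item \emph{Estimates for the flow.} Inequality \eqref{eq:crude} below is the estimate of Crippa and De Lellis \cite{CDL08}, in the form given in \cite{BN21}, and we include its proof. Pointwise bounds for Taylor remainders by maximal functions are classical \cite{BH93}. Such a bound is combined with Gr\"onwall's lemma in \cite[Theorem 2.3]{BCJ26} for fields in $W^{1+\theta,1}$, and a similar computation appears for $C^2$ fields in the sketch in \cite[Section 6]{BCJ25}. We observe that a qualitative modulus in the Taylor bound is enough, and that every field satisfying \eqref{eq:b} has one.

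\item \emph{Lower bounds on mixing.} Deducing such bounds from the fact that most nearby points have nearby preimages goes back to \cite{CDL08}, and to \cite{IKX14} for $\dot H^{-1}$. Dolgopyat, Kanigowski and Rodriguez-Hertz \cite{DKR24} proved that exponential mixing of a smooth map forces a positive exponent. We have not seen the text of the preprint \cite{BCDJ26} on regularity estimates for \eqref{eq:TE}, and make no comparison with it.
\end{itemize}

\subsection{Notation}
We write $\dist$ for the distance on $\T^d$, $\Leb$ for Lebesgue measure, and $|\cdot|$ for the Euclidean and operator norms. Functions on $\T^d$ are identified with periodic functions on $\R^d$. An inequality involving two points $x,y$ is asserted for all $x$ and $y$ in a set of full measure.

\section{Framework}

The proof of Theorem~\ref{thm:mix} uses only the following three standard results.

\subsection{Regular Lagrangian Flows}
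By \cite{DL89,A04}, there is a measurable flow $X_t$ such that, for a.e.\ $x$, the curve $t\mapsto X_t(x)$ is absolutely continuous, starts at $x$, and solves $\dot X_t=b(t,X_t)$. Each $X_t$ preserves $\Leb$ and is invertible up to null sets. By uniqueness and periodicity, $X_{t+1}=X_t\circ X_1$ a.e. When we lift trajectories to $\R^d$, we have $X_t(x+k)=X_t(x)+k$ for $k\in\Z^d$.

\subsection{Maximal Functions}
Let $M$ be the Hardy--Littlewood maximal operator. On the torus,
\[
\|Mf\|_{L^1}\le C(d,p)\|f\|_{L^p}\quad(p>1),\qquad \Leb(\{M\mu>s\})\le C(d)\,\mu(\T^d)/s
\]
for functions $f$ and finite measures $\mu\ge0$. If $u\in\BV(\T^d)$ and $x,y\in\R^d$ are Lebesgue points of $u$, then
\begin{equation}\label{eq:haj}
|u(y)-u(x)|\le C_0\big(M|Du|(x)+M|Du|(y)\big)|y-x|,\qquad C_0=C_0(d).
\end{equation}
See \cite{BH93} and \cite[Appendix A]{CDL08}.

\subsection{The Subadditive Ergodic Theorem}\label{sub:kingman}
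Let $T$ preserve a probability measure, and let $f_n\ge0$ be integrable functions with $f_{n+k}\le f_n\circ T^k+f_k$. Kingman's theorem \cite{K68} states that $f_n/n$ converges a.e.\ and in $L^1$ to a $T$-invariant function.

Since $X_t$ preserves $\Leb$, the coefficient in \eqref{eq:W} is locally integrable in time for a.e.\ $x$. It is trace-free, so $\det W_t=1$. With Gr\"onwall's lemma this gives
\begin{equation}\label{eq:Winv}
1\le|W_t(x)^{-1}|\le\exp\int_0^t|\nabla b(s,X_s(x))|\,ds.
\end{equation}
Also $W_{n+k}(x)=W_k(X_n(x))W_n(x)$. Hence Kingman's theorem applies to $T=X_1^{-1}$ and $f_n=\log|W_n^{-1}|\circ X_n^{-1}$. This justifies \eqref{eq:lambda} and \eqref{eq:apriori}, and shows that $\lmax\circ X_1=\lmax$. Composing with $X_n$, and using $0\le\log(1+a)-\log a\le\log2$ for $a\ge1$, we obtain
\begin{equation}\label{eq:L1}
\big\|\log(1+|W_n^{-1}|)-n\lmax\big\|_{L^1}=o(n).
\end{equation}

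\section{Bounds on Mixing and Asymptotic Regularity}

Write $Y_t=X_t^{-1}$, so that $\rho_t=\rin\circ Y_t$. The following estimate says that $Y_t$ stretches distances at most at the Lyapunov rate, up to an error that is sublinear on average.

\begin{proposition}\label{prop:key}
There are functions $R_t\ge0$ on $\T^d$, with $\|R_t\|_{L^1}=o(t)$ as $t\to\infty$, such that
\begin{equation}\label{eq:key}
\dist(Y_t(x),Y_t(y))\le\exp\big(t\lmax(Y_t(x))+R_t(x)+R_t(y)\big)\,\dist(x,y).
\end{equation}
\end{proposition}

We derive the two theorems from it in Subsections~\ref{sub:mix} and~\ref{sub:reg}, and prove it in Subsection~\ref{sub:key}.

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sub:mix}
Fix $\theta>0$ and set
\[
A=\{\lmax\le\lambda_*+\theta\},\qquad A_t=Y_t^{-1}(A),\qquad r_t=e^{-(\lambda_*+4\theta)t}.
\]
By the definition of $\lambda_*$, the number $c=\|\rin\|_{L^2(A)}=\|\rho_t\|_{L^2(A_t)}$ is positive.

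Let $|h|\le r_t$. By Markov's inequality, $R_t(x)\le\theta t$ and $R_t(x+h)\le\theta t$ for all $x$ outside a set of measure at most $\eta_t=2\|R_t\|_{L^1}/(\theta t)$, and $\eta_t\to0$. For a.e.\ such $x$ in $A_t$, \eqref{eq:key} gives $\dist(Y_t(x),Y_t(x+h))\le e^{-\theta t}$. Since $Y_t$ preserves $\Leb$, every Lipschitz function $\varphi$ satisfies
\[
\|\rho_t(\cdot+h)-\rho_t\|_{L^2(A_t)}\le2\|\rin-\varphi\|_{L^2}+\operatorname{Lip}(\varphi)\,e^{-\theta t}+2\|\varphi\|_{L^\infty}\sqrt{\eta_t}.
\]
Letting $t\to\infty$ and then $\varphi\to\rin$ in $L^2$, we see that the left side tends to zero, uniformly in $|h|\le r_t$. Thus the local averages $\bar\rho_t(x)=\fint_{B_{r_t}(0)}\rho_t(x+h)\,dh$ satisfy
\begin{equation}\label{eq:survive}
\|\bar\rho_t\|_{L^2(A_t)}\to c>0.
\end{equation}

The divergence theorem gives $|\fint_{B_r(0)}e^{2\pi ik\cdot h}\,dh|\le d/(2\pi r|k|)$ for $k\ne0$. As $\rho_t$ is mean-free, Parseval's identity yields $\|\bar\rho_t\|_{L^2}\le d\,r_t^{-1}\|\rho_t\|_{\dot H^{-1}}$. By \eqref{eq:survive},
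\[
\|\rho_t\|_{\dot H^{-1}}\ge\frac{c}{2d}\,r_t\qquad\text{for large }t.
\]
If $|\rin|=1$ a.e., then $c^2=\Leb(A_t)$. So \eqref{eq:survive} forces $\sup|\bar\rho_t|>\kappa$ for large $t$, and hence $\mix_\kappa(\rho_t)\ge r_t$. Both claims follow because $\theta$ is arbitrary.\qed

\subsection{Proof of Theorem~\ref{thm:reg}}\label{sub:reg}
Normalize $\|\rin\|_{L^\infty}=1$. The function $q=\log(1+C_0M|D\rin|)$ is integrable by the weak-type bound, and \eqref{eq:haj} gives $|\rin(x)-\rin(y)|\le e^{q(x)+q(y)}\dist(x,y)$. Put $\ell_t=(t\lmax+q)\circ Y_t+R_t\ge0$. By \eqref{eq:key},
\[
|\rho_t(x+h)-\rho_t(x)|^2\le\min\{4,e^{4\ell_t(x)}|h|^2\}+\min\{4,e^{4\ell_t(x+h)}|h|^2\}.
\]
The two terms have the same integral in $x$. Splitting the integral in $h$ at $|h|=e^{-2\ell_t(x)}$, we get
\[
\|\rho_t\|_{\dot H_{\log}}^2\le2\int_{\T^d}\int_{B_1(0)}\frac{\min\{4,e^{4\ell_t(x)}|h|^2\}}{|h|^d}\,dh\,dx\le C(d)\big(1+\|\ell_t\|_{L^1}\big).
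\]
Since $\|\ell_t\|_{L^1}=t\int\lmax+o(t)$, the theorem follows.\qed

\subsection{Proof of Proposition~\ref{prop:key}}\label{sub:key}
All the regularity of $b$ that we need is contained in the next lemma.

\begin{lemma}\label{lem:taylor}
There are a function $m\in L^1([0,1]\times\T^d)$, extended periodically in time, and a nondecreasing function $\omega\colon[0,\infty)\to[0,1]$ with $\omega(0+)=0$, such that $|\nabla b|\le m$ and
\[
|b(t,y)-b(t,x)-\nabla b(t,x)(y-x)|\le\omega(|y-x|)\big(m(t,x)+m(t,y)\big)|y-x|
\]
whenever $(t,x)$ and $(t,y)$ lie outside a fixed null set.
\end{lemma}

\begin{proof}
We may assume $p<\infty$. Let $b_0=0$. For $k\ge1$, choose $b_k$ smooth on $[0,1]\times\T^d$ with $\|\nabla(b-b_k)\|_{L^1_tL^p_x}\le4^{-k}$. Set
\[
m=1+(C_0+1)\sum_{k\ge0}2^kM|\nabla(b-b_k)|,\qquad \omega(r)=\inf_{k\ge0}\big(2^{-k}+r\|\nabla^2b_k\|_{L^\infty}\big),
\]
where $M$ acts in space. Then $m$ is integrable and $\omega(0+)=0$. The terms with $k=0$ show that $\omega\le1$ and $|\nabla b|\le m$ a.e.

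Split $b=(b-b_k)+b_k$. By \eqref{eq:haj} and the bound $|f|\le Mf$ a.e., the Taylor remainder of $b-b_k$ is at most $2^{-k}(m(t,x)+m(t,y))|y-x|$. The remainder of $b_k$ is at most $\|\nabla^2b_k\|_{L^\infty}|y-x|^2$. Add the two bounds, use $m\ge1$, and take the infimum over $k$.
\end{proof}

Fix $\eps>0$. By \eqref{eq:L1}, there is an integer $N\ge1$ with $\|\log(1+|W_N^{-1}|)-N\lmax\|_{L^1}\le\eps N$. The function $g(x)=\int_0^Nm(t,X_t(x))\,dt$ is integrable, so we can choose first $L>0$ and then $\delta\in(0,1)$ such that
\[
\int_{\{g>L\}}3g\,dx\le\eps N,\qquad 2Le^{4L}\omega(e^{3L}\delta)\le1.
\]
Define
\[
E=\big|\log(1+|W_N^{-1}|)-N\lmax\big|+3g\one_{\{g>L\}},\qquad\text{so that}\qquad\|E\|_{L^1}\le2\eps N.
\]

\medskip\noindent\textbf{Step 1: one block of time.}
We claim that the truncated distance $\dist_\delta=\min\{\dist,\delta\}$ satisfies
\begin{equation}\label{eq:block}
\dist_\delta(x,y)\le e^{N\lmax(x)+E(x)+E(y)}\,\dist_\delta(X_N(x),X_N(y)).
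\end{equation}
Lift $x,y$ to $\R^d$, and put $z(t)=X_t(y)-X_t(x)$ and $\gamma=\max\{g(x),g(y)\}$. By Fubini's theorem, almost every trajectory avoids the null set of Lemma~\ref{lem:taylor} at almost every time. Therefore
\[
\dot z=\nabla b(t,X_t(x))\,z+\xi,\qquad|\xi|\le\omega(|z|)\big(m(t,X_t(x))+m(t,X_t(y))\big)|z|.
\]
In particular $|\dot z|\le\big(2m(t,X_t(x))+m(t,X_t(y))\big)|z|$, and Gr\"onwall's lemma gives
\begin{equation}\label{eq:crude}
|z(s)|\le e^{3\gamma}|z(t)|\qquad\text{for all }s,t\in[0,N].
\end{equation}

Now choose the lifts so that $|z(N)|=\dist(X_N(x),X_N(y))$. Note that $\dist(x,y)\le|z(0)|$ and that the exponent in \eqref{eq:block} is nonnegative. If $|z(N)|>\delta$, then \eqref{eq:block} is trivial, so assume $|z(N)|\le\delta$.

If $\gamma>L$, then $3\gamma\le E(x)+E(y)$, and \eqref{eq:block} follows from \eqref{eq:crude}.

If $\gamma\le L$, then $|W_t(x)^{-1}|\le e^L$ and $|z(t)|\le e^{3L}|z(N)|$ on $[0,N]$, by \eqref{eq:Winv} and \eqref{eq:crude}. Integrating the identity $\frac d{dt}(W_t(x)^{-1}z)=W_t(x)^{-1}\xi$, we find
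\[
|z(0)-W_N(x)^{-1}z(N)|\le e^L\int_0^N|\xi|\,dt\le2Le^{4L}\omega(e^{3L}\delta)\,|z(N)|\le|z(N)|.
\]
Hence $|z(0)|\le(1+|W_N(x)^{-1}|)|z(N)|\le e^{N\lmax(x)+E(x)}|z(N)|$. This proves \eqref{eq:block}.

\medskip\noindent\textbf{Step 2: iteration.}
Write $t=nN+\tau$ with $0\le\tau<N$, and let $x_j=X_{jN}(x)$ and $y_j=X_{jN}(y)$. Apply \eqref{eq:block} to the pairs $(x_j,y_j)$ for $0\le j<n$, using $\lmax(x_j)=\lmax(x)$. For the remaining time $\tau$, \eqref{eq:crude} with suitable lifts gives $\dist(x_n,y_n)\le e^{3g(x_n)+3g(y_n)}\dist(X_t(x),X_t(y))$. Since $\dist_\delta\le\dist\le(\sqrt d/\delta)\,\dist_\delta$, we conclude that
\[
\dist(x,y)\le e^{t\lmax(x)+R(x)+R(y)}\,\dist(X_t(x),X_t(y)),\qquad R(x)=\log\frac{\sqrt d}{\delta}+3g(x_n)+\sum_{j=0}^{n-1}E(x_j).
\]
Thus \eqref{eq:key} holds with $R_t^\eps=R\circ Y_t$. The flow preserves $\Leb$, so $\|R_t^\eps\|_{L^1}\le2\eps t+C_\eps$ with $C_\eps$ independent of $t$. Finally, let $R_t$ be a function of least $L^1$ norm among the $R_t^{1/k}$ with integer $1\le k\le t+1$. Then $\limsup_{t\to\infty}\|R_t\|_{L^1}/t\le2/k$ for every $k$.\qed

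\begin{remark}
The assumption $p>1$ enters only through the integrability of $m$. The norm of $m$ affects $L$ and $\delta$, and through them the time after which the bounds apply, but it does not affect the rate.
\end{remark}

\section{Singular Maps}\label{sec:maps}

Theorems 6.1 and 6.2 of \cite{BCJ25} are the analogues of Theorem~\ref{thm:reg} and Corollary~\ref{cor:main} for maps $T\colon\T^d\to\T^d$ that preserve $\Leb$ and satisfy
\begin{equation}\label{eq:LL}
\dist(T(x),T(y))\le e^{g(x)+g(y)}\dist(x,y)
\end{equation}
with $0\le g\in L^p$ for some $p>1$. Our argument covers them, and allows $p=1$.

We first recall the exponent in this setting; see \cite{EG15} for the facts on Lipschitz maps. For each integer $L$, the restriction of $T$ to $\{g\le L\}$ is $e^{2L}$-Lipschitz. By local extension and Rademacher's theorem, this restriction is differentiable a.e. Its differential is the approximate differential $\apD T$, so $\log|\apD T|\le2g+2$ a.e. The iterate $T^n$ satisfies \eqref{eq:LL} with $g_n=\sum_{j<n}g\circ T^j$. For $j<n$, the map $T^j$ sends $\{g_n\le L\}$ into $\{g\le L\}$, and preimages of null sets are null. The chain rule for the restrictions therefore gives $\apD T^n=(\apD T\circ T^{n-1})\cdots\apD T$ a.e.

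For compact $B\subset\{g\le L\}$, the area formula gives $\Leb(B)\le\Leb(T^{-1}(T(B)))=\Leb(T(B))\le\int_B|\det\apD T|$. Hence $|\det\apD T|\ge1$ and $|\apD T^n|\ge1$ a.e. By Kingman's theorem, $\frac1n\log|\apD T^n|$ converges a.e.\ and in $L^1$ to an invariant function $\lmax\ge0$.

\begin{theorem}\label{thm:maps}
Let $T$ preserve $\Leb$ and satisfy \eqref{eq:LL} with $0\le g\in L^1(\T^d)$. Then the conclusions of Theorem~\ref{thm:mix}, Corollary~\ref{cor:main} and Theorem~\ref{thm:reg} hold for $\rho_n=\rin\circ T^n$ as $n\to\infty$, under the same hypotheses on $\rin$.
\end{theorem}

\begin{proof}
Subsections~\ref{sub:mix} and~\ref{sub:reg} use only \eqref{eq:key} and the fact that $Y_t$ preserves $\Leb$. So it suffices to prove Proposition~\ref{prop:key} for $Y_n=T^n$.

Given $\eps>0$, choose $N$ such that $E_0=|\log(1+|\apD T^N|)-N\lmax|$ has integral at most $\eps N$. Then choose an integer $L$ with $\int_{\{g_N>L\}}2g_N\le\eps N$, and put $G=\{g_N\le L\}$. Let $S_\delta$ be the set of $x\in G$ for which some $y\in G$ satisfies
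\[
\dist(x,y)<\delta\qquad\text{and}\qquad\dist(T^N(x),T^N(y))>(1+|\apD T^N(x)|)\,\dist(x,y).
\]
This set is measurable, because $y$ may be restricted to a countable dense subset of $G$. Since $T^N|_G$ is differentiable a.e., $S_\delta$ decreases to a null set as $\delta\downarrow0$. Fix $\delta\in(0,1)$ with $2L\,\Leb(S_\delta)\le\eps N$, and put $E=E_0+2g_N\one_{G^c}+2L\one_{S_\delta}$. Then $\|E\|_{L^1}\le3\eps N$ and
\[
\dist_\delta(T^N(x),T^N(y))\le e^{N\lmax(x)+E(x)+E(y)}\,\dist_\delta(x,y).
\]
Indeed, this is trivial if $\dist(x,y)\ge\delta$. Otherwise it follows from the definition of $S_\delta$ when $x\in G\setminus S_\delta$ and $y\in G$, and from \eqref{eq:LL} for $T^N$ in all other cases.

Write $n=kN+\tau$ with $0\le\tau<N$. Iterating $k$ times, and using \eqref{eq:LL} for the last $\tau$ steps, we get \eqref{eq:key} with
\[
R_n^\eps=\log\frac{\sqrt d}{\delta}+g_N\circ T^{kN}+\sum_{j=0}^{k-1}E\circ T^{jN},\qquad\|R_n^\eps\|_{L^1}\le3\eps n+C_\eps.
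\]
We then choose $R_n$ as at the end of Step~2.
\end{proof}

\begin{remark}
For maps, the constant one in front of $\lambda_*$ is optimal. Take $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $\T^2$ and $\rin=\cos(2\pi x_1)$. Then $\|\rin\circ T^n\|_{\dot H^{-1}}=2^{-1/2}|T^ne_1|^{-1}$, which is comparable to $e^{-n\lmax}$.
\end{remark}

\end{document}
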